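\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}

\title{The Conditional Sample Complexity of Label-Invariant Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many conditional samples are needed to test the hardest label-invariant property of distributions over $[n]$, and to learn a distribution up to relabeling. For all $n\geq2$ and all $\eps$ below an absolute constant, both answers are
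\[
\Theta\left(\frac{\log(1+\eps n)}{\eps^3}\right).
\]
The best previous bounds for testing were $\tilde O(\eps^{-7})\cdot\log n\log\log n$ and $\Omega(\eps^{-1}\log n)$.

The algorithm rests on an identity that expresses the probability of an element through its expected position when the domain is sampled without replacement. The lower bound is attained by one property for each $n$, which is maximally hard for all small $\eps$ simultaneously.
\end{abstract}

\section{Introduction}

In distribution testing one has to decide whether an unknown distribution $\mu$ over $[n]=\{1,\ldots,n\}$ has a given property, or is $\eps$-far in variation distance from all distributions that have it. Many natural properties, such as uniformity or having small support or high entropy, are {\em label-invariant}: they are unaffected by permuting the domain. With ordinary samples, some of them require a nearly linear number of samples \cite{VV}.

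The {\em conditional sampling} model, introduced by Chakraborty, Fischer, Goldhirsh and Matsliah \cite{CFGM} and by Canonne, Ron and Servedio \cite{CRS}, lets the algorithm name a set and receive a sample from $\mu$ conditioned on that set. The most general result of \cite{CFGM} is that in this model $\mu$ can be learned up to relabeling, and hence every label-invariant property can be tested, with $\tilde O(\eps^{-8}\log^7n)$ samples. Adar, Fischer and Levi \cite{AFL} reduced the cost to $\tilde O(\eps^{-7})\cdot\log n\log\log n$, and constructed label-invariant properties that need $\Omega(\eps^{-1}\log n)$ samples. This left the true complexity open, both in $n$ and in $\eps$.

We show that it is $\Theta(\eps^{-3}\log(1+\eps n))$. For $n\geq\eps^{-2}$ this is $\Theta(\eps^{-3}\log n)$, which is also the number of ordinary samples needed to learn a {\em monotone} distribution \cite{Birge}. In this sense, conditional samples are worth as much as being told how to sort the domain by probability.

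\subsection{A motivating example}

Consider a lottery machine with $n$ biased balls, in which ball $x$ has weight $\mu(x)$, and let the balls drop out one at a time until the machine is empty. Ball $y$ precedes ball $x$ with probability $\mu(y)/(\mu(x)+\mu(y))$, so
\[
\mu(x)\cdot\Pr[y\text{ precedes }x]=\mu(y)\cdot\Pr[x\text{ precedes }y].
\]
Summing over $y$ shows that $\mu(x)$, multiplied by the expected position of $x$, equals the probability that $x$ comes no later than an independent ball drawn from $\mu$. The latter probability is easy to estimate using pairs of balls. The position of $x$ seems to require $n$ draws. However, a constant-variance estimate of it can be obtained by discarding a random half of the remaining balls from time to time. One run of about $s+\log n$ draws then estimates the positions of $s$ marked balls together.

\subsection{Informal description of results}

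The bounds are compared in Table~\ref{tab}. They are stated for error probability $1/3$. For error probability $\delta$, our upper bound for learning and testing is multiplied by $O(\log(\delta^{-1}))$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & {\bf Every label-invariant property} & {\bf Some label-invariant property}\\
\hline
\cite{CFGM} & $\tilde O(\eps^{-8}\log^7n)$ & $\Omega(\sqrt{\log\log n})$\\
\hline
\cite{AFL} & $\tilde O(\eps^{-7})\cdot\log n\log\log n$ & $\Omega(\eps^{-1}\log n)$\\
\hline
This paper & $O(\eps^{-3}\log(1+\eps n))$ & $\Omega(\eps^{-3}\log(1+\eps n))$\\
\hline
\end{tabular}
\caption{Upper and lower bounds for testing with adaptive conditional samples.}\label{tab}
\end{table}

\subsubsection*{Estimating probabilities}
In Section~\ref{sec:ranks} we estimate the probabilities of $s$ sampled elements, with average relative error $O(1/\sqrt k)$, using $O(k(s+\log n))$ conditional samples. As a by-product, the probability of a single element can be estimated within a factor of $1\pm\eps$ using $O(\log\log n+\eps^{-2}c^{-1})$ samples, for all elements outside a set of probability $c$ (Theorem~\ref{thm:single}). The bound of \cite{AFL} for this task is $O(\log\log n)+\tilde O(\eps^{-2}c^{-1}+\eps^{-5})$.

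\subsubsection*{Learning and testing}
Our main result is that $O(\eps^{-3}\log(1+\eps n))$ conditional samples suffice to learn $\mu$ up to relabeling (Theorem~\ref{thm:learn}), and thus to test any label-invariant property (Theorem~\ref{thm:test}). Roughly $\eps^{-2}\log n$ samples would be enough if they came with their exact probabilities. Estimating each of these probabilities to accuracy $\eps$ would cost $\eps^{-4}\log n$ in total. We save the last factor of $\eps^{-1}$ by estimating many probabilities coarsely, and correcting the resulting bias with fewer, finer estimates.

\subsubsection*{Lower bound}
For every $n$ we construct a label-invariant property that requires $\Omega(\eps^{-3}\log(1+\eps n))$ samples for every $\eps\leq10^{-4}$ (Theorem~\ref{thm:lower}). It stores $\Theta(\eps^{-1}\log(1+\eps n))$ bits of a codeword in the sorted probabilities, in such a way that reading a bit takes about $\eps^{-2}$ samples.

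\subsubsection*{About the remaining gaps}
No gap remains in $n$ or $\eps$, but we do not claim that the dependence on $\delta$ is optimal. Also, our learner conditions on general sets, whereas that of \cite{CFGM} needs only dyadic intervals.

\subsection{Related work}

\paragraph*{Estimating probabilities}
Comparing an element with a random subset of suitable density is an idea from the equivalence tester of Falahatgar et al.\ \cite{FJOPS} and the mass estimator of \cite{AFL}. The latter finds the density by a noisy binary search, as we do in Theorem~\ref{thm:single}, and shows that the resulting $\log\log n$ term is necessary for a single element. Our learner avoids that term by treating all elements together. It uses the classical exponential-clock description of sampling without replacement (the Plackett--Luce model \cite{Plackett}) and the approximate counter of Morris \cite{Morris}.

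\paragraph*{Combining several accuracies}
The bias correction is an instance of the multilevel Monte Carlo method of Heinrich \cite{Heinrich} and Giles \cite{Giles}. In the conditional model, Narayanan \cite{Narayanan} used unbiased ratio estimators, and a similar trade-off between the number of elements and their accuracy, to estimate the distance from uniformity with $\tilde O(\eps^{-2})$ samples.

\paragraph*{Lower bounds}
Encoding a hard linear code in the sorted probabilities is due to \cite{AFL}, and simulating conditional samples by rejection sampling is due to \cite{CFGM}. Geometrically growing blocks are standard in monotone density estimation \cite{Birge}. Our additional factor of $\eps^{-2}$ comes from giving the simulation only noisy access to the codeword. Simulations of noisy queries by fewer exact ones appear in query complexity, for example in \cite{BB}.

\paragraph*{Specific problems}
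Individual problems can be much cheaper than the worst case. Uniformity takes $\tilde\Theta(\eps^{-2})$ conditional samples \cite{CRS}. Equivalence of two unknown distributions takes $\tilde\Theta(\log\log n)$ for fixed $\eps$ \cite{FJOPS,CCK}, and $\tilde\Theta(\eps^{-2}\log n)$ without adaptivity \cite{Kamath}.

\section{Preliminaries}

\subsection{The conditional sampling model}

An algorithm may repeatedly and adaptively choose a non-empty set $Q\subseteq[n]$, and receive a fresh sample that equals $x\in Q$ with probability $\mu(x)/\mu(Q)$. As in \cite{CFGM}, the sample is uniform over $Q$ if $\mu(Q)=0$. Our learner never conditions on such a set, so this convention does not affect it. We assume $n\geq2$ and $0<\eps<1$ throughout, and $\log$ has base $2$.

The variation distance is $d(\mu,\nu)=\frac12\norm{\mu-\nu}_1$. An {\em $\eps$-tester} for a property $\PP$ with error probability $\delta$ accepts every $\mu\in\PP$, and rejects every $\mu$ with $d(\mu,\PP)=\inf_{\nu\in\PP}d(\mu,\nu)\geq\eps$, each with probability at least $1-\delta$. The {\em distance up to relabeling} is
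\[
D(\mu,\nu)=\min_\pi d(\mu,\nu\circ\pi),
\]
where $\pi$ ranges over the permutations of $[n]$. It satisfies the triangle inequality, and if $\PP$ is label-invariant then $|d(\mu,\PP)-d(\nu,\PP)|\leq D(\mu,\nu)$.

For $u,v>0$ we measure relative error by
\[
\rho(u,v)=1-\frac{\min\{u,v\}}{\max\{u,v\}}=1-e^{-|\ln u-\ln v|}.
\]
Directly from the definition, and from the subadditivity of $s\mapsto1-e^{-s}$ on $[0,\infty)$,
\begin{equation}\label{eq:rho}
\rho(u,v)\leq|u/v-1|\qquad\text{and}\qquad\rho(u/v,u'/v')\leq\rho(u,u')+\rho(v,v').
\end{equation}

\subsection{Standard tools}

\begin{defin}
The {\em profile} of $\mu$ is the function $N_\mu(t)=|\{x:\mu(x)>t\}|$ on $(0,\infty)$. We write $\mu^\downarrow$ for $\mu$ sorted in non-increasing order.
\end{defin}

\begin{obs}\label{obs:sort}
$D(\mu,\nu)=d(\mu^\downarrow,\nu^\downarrow)=\frac12\norm{N_\mu-N_\nu}_1$.
\end{obs}

\begin{proof}
For any labeling, $\norm{\mu-\nu}_1$ is the integral over $t>0$ of the size of the symmetric difference of $\{x:\mu(x)>t\}$ and $\{x:\nu(x)>t\}$. This size is at least $|N_\mu(t)-N_\nu(t)|$, with equality when both distributions are sorted.
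\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
From a step function $g$ on $(0,\infty)$ with bounded support, one can compute a distribution $\nu$ over $[n]$ such that $D(\mu,\nu)\leq2\norm{g-N_\mu}_1$ for every $\mu$.
\end{lemma}

\begin{proof}
Let $\bar g(t)$ be a member of $\{0,\ldots,n\}$ closest to $g(t)$. Since $N_\mu$ takes values in this set, $|\bar g-N_\mu|\leq2|g-N_\mu|$ pointwise. For $i\in[n]$ let $v_i$ be the measure of $\{t:\bar g(t)\geq i\}$. As $\mu^\downarrow(i)$ is the measure of $\{t:N_\mu(t)\geq i\}$, we have $\norm{v-\mu^\downarrow}_1\leq\norm{\bar g-N_\mu}_1$. Take $\nu=v/\norm v_1$, or any distribution if $v=0$. Then $\norm{\nu-v}_1=|1-\norm v_1|\leq\norm{v-\mu^\downarrow}_1$, and so $d(\nu,\mu^\downarrow)\leq\norm{v-\mu^\downarrow}_1$.
\end{proof}

The following special case of noisy binary search is needed only for Theorem~\ref{thm:single}.

\begin{theorem}[\cite{KK}; see also Theorem 1.1 of \cite{GP}]\label{thm:search}
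Given $m$ coins with unknown heads probabilities $g_1\leq\cdots\leq g_m$, where $g_1\leq\frac16$ and $g_m\geq\frac13$, one can use $O(\log m)$ tosses to find, with probability at least $\frac9{10}$, an index $i<m$ such that $g_i<\frac13$ and $g_{i+1}>\frac16$.
\end{theorem}

\section{Estimating probabilities through ranks}\label{sec:ranks}

Let $W$ be the support of $\mu$. The goal of this section is an estimator for $\mu(x)$ whose expensive part can be shared among many $x\in W$.

\subsection{Races and duels}

\begin{defin}
In a {\em race}, every $y\in W$ gets an independent arrival time $T_y$, exponentially distributed with rate $\mu(y)$. Elements outside $W$ never arrive. The {\em rank} of $x\in W$ is $R(x)=|\{y\in W:T_y\leq T_x\}|$, and we set $b(x)=\E R(x)$.

In a {\em duel} of $x\in W$, we draw $Y$ from $\mu$ and then take one sample conditioned on $\{x,Y\}$. The duel is {\em won} if this sample is $x$. We denote the winning probability by $a(x)$.

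Finally, $F(x)=\mu(\{y:\mu(y)\leq\mu(x)\})$.
\end{defin}

Recall that the first element to arrive from a set $Q$ with $\mu(Q)>0$ is distributed as $\mu$ conditioned on $Q$. Moreover, given this element and its arrival time, the remaining waiting times in $Q$ are independent exponentials with their original rates.

\begin{lemma}\label{lem:identity}
For every $x\in W$ we have
\begin{enumerate}
\item $\mu(x)=a(x)/b(x)$;
\item $\E[(R(x)-1)(R(x)-2)]\leq2(b(x)-1)^2$ and $\E R(x)^2\leq2b(x)^2$;
\item $a(x)\geq F(x)/2$.
\end{enumerate}
In addition, $\E\,a(X)^{-3/4}\leq4\cdot2^{3/4}$ when $X$ is drawn from $\mu$.
\end{lemma}

\begin{proof}
For $y\neq x$ put $q_y=\Pr[T_y<T_x]=\mu(y)/(\mu(x)+\mu(y))$. Then $b(x)=1+\sum_{y\neq x}q_y$, while
\[
a(x)=\mu(x)+\sum_{y\neq x}\mu(y)\frac{\mu(x)}{\mu(x)+\mu(y)}=\mu(x)b(x).
\]
For distinct $x,y,z\in W$,
\[
\Pr[T_y<T_z<T_x]=\frac{\mu(y)}{\mu(x)+\mu(y)+\mu(z)}\cdot q_z\leq q_yq_z.
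\]
Thus both $y$ and $z$ precede $x$ with probability at most $2q_yq_z$. Summing over ordered pairs gives the first bound of Item 2. The second follows, as $\E R(x)^2\leq2(b(x)-1)^2+3b(x)-2\leq2b(x)^2$.

Item 3 holds because $x$ wins with probability at least $\frac12$ whenever $\mu(Y)\leq\mu(x)$. For the last claim, list $W$ in non-decreasing order of probability, and let $s_x$ be the sum of the probabilities up to and including $x$. Then $F(x)\geq s_x$, and $\sum_x\mu(x)s_x^{-3/4}\leq\int_0^1u^{-3/4}\,du=4$.
\end{proof}

\subsection{Counting ranks}

We first define an estimate of the rank for all of $W$ at once, and afterwards show how to obtain it on a given subset.

\begin{defin}\label{def:Z}
Independently of the race, give every $y\in[n]$ an independent integer {\em height} $h_y$, with $\Pr[h_y\geq j]=2^{-j}$ for $j=0,1,\ldots$. Start with a counter $c=0$ and scan $W$ in order of arrival. On reaching $y$, increase $c$ by one if $h_y\geq c$, and then set $Z(y)=2^c-1$.
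\end{defin}

\begin{lemma}\label{lem:morris}
For every $x\in W$ we have $Z(x)\geq1$, $\E Z(x)=b(x)$ and $\mathrm{Var}\,Z(x)\leq2b(x)^2$. The expected final value of the counter is at most $\log(n+1)$.
\end{lemma}

\begin{proof}
The first arrival always increases the counter, so $Z(x)\geq1$. Now fix the arrival times, and let $c_r$ be the counter after $r$ arrivals. The next arrival increases it with probability $2^{-c_r}$, so
\[
\E2^{c_{r+1}}=\E2^{c_r}+1\qquad\text{and}\qquad\E4^{c_{r+1}}=\E4^{c_r}+3\E2^{c_r}.
\]
Hence $\E2^{c_r}=r+1$ and $\E4^{c_r}=1+\frac32r(r+1)$. It follows that $2^{c_r}-1$ has mean $r$ and second moment $r^2+\frac12r(r-1)\leq\frac32r^2$. Substituting $r=R(x)$, averaging over the arrival times and using Lemma~\ref{lem:identity}, we get $\E Z(x)=b(x)$ and $\E Z(x)^2\leq3b(x)^2$. The last claim is Jensen's inequality applied to $\E2^{c_{|W|}}\leq n+1$.
\end{proof}

\begin{algo}\label{alg:rank}(Rank Counter) The input is a non-empty set $S\subseteq W$.
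\begin{enumerate}
\item Draw the heights $h_y$. Set $c=0$ and $V=\emptyset$.
\item While $S\not\subseteq V$, do the following.
\begin{enumerate}
\item Take a sample $y$ conditioned on $(S\cup\{z:h_z\geq c\})\setminus V$, and add $y$ to $V$.
\item If $h_y\geq c$, increase $c$ by one.
\item If $y\in S$, output $2^c-1$ as the value for $y$.
\end{enumerate}
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:simulate}
The output of Algorithm~\ref{alg:rank} has the same joint distribution as $(Z(x))_{x\in S}$. Its expected number of samples is at most $|S|+\log(n+1)$.
\end{lemma}

\begin{proof}
Let $Q_1,Q_2,\ldots$ be the conditioned sets and $y_1,y_2,\ldots$ the answers. Every $Q_i$ contains a member of $S$, so $\mu(Q_i)>0$. Since $c$ and $V$ only grow, $Q_{i+1}\subseteq Q_i\setminus\{y_i\}$.

Draw one race, and answer every $Q_i$ with its first arrival. Given the heights, the first $i$ answers and their arrival times, the set $Q_{i+1}$ is determined. By induction, the remaining waiting times in it are independent exponentials with their original rates. Thus $y_{i+1}$ is a correctly distributed conditional sample, and we may analyze the algorithm with these answers.

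The answers now come in order of arrival. We claim that after processing $y_i$, the algorithm and the scan of Definition~\ref{def:Z} have the same counter. The first answer is the first arrival overall, as $Q_1=[n]$. An element $z$ that arrives strictly between $y_i$ and $y_{i+1}$ is neither in $Q_{i+1}$ nor among $y_1,\ldots,y_i$. Its height is therefore below the current counter, and it does not change the counter of the scan. Both procedures then treat $y_{i+1}$ alike, which proves the claim. Consequently the value output for $x\in S$ is $Z(x)$.

Every answer belongs to $S$ or increases the counter, and no answer is repeated. The bound on the number of samples follows from Lemma~\ref{lem:morris}.
\end{proof}

\subsection{The estimator}

\begin{defin}\label{def:est}
Let $Z_1,Z_2,\ldots$ be independent copies of the random function $Z$. For $x\in W$ and $k\geq1$, let $H$ be the number of wins in $k$ further independent duels of $x$, and set
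\[
\hat a_k(x)=\frac{\max\{H,1\}}k,\qquad\hat b_k(x)=\frac1k\sum_{j=1}^kZ_j(x),\qquad\hat\mu_k(x)=\frac{\hat a_k(x)}{\hat b_k(x)}\in(0,1].
\]
\end{defin}

\begin{lemma}\label{lem:est}
Let $X$ be drawn from $\mu$ independently of $Z_1,Z_2,\ldots$. Then
\[
\left(\E\,\rho(\hat\mu_k(X),\mu(X))^{3/2}\right)^{2/3}\leq\frac9{\sqrt k}
\qquad\text{and}\qquad
\E\left[\frac1{n\mu(X)}+\frac1{n\hat\mu_k(X)}\right]\leq3.
\]
\end{lemma}

\begin{proof}
First fix $X=x$, and omit $x$ from the notation for $a$, $b$ and their estimates. We have $\rho(\hat a_k,a)\leq|H/(ka)-1|$. For $H\geq1$ this is \eqref{eq:rho}, and for $H=0$ the right hand side is $1$. Hence $\E\rho(\hat a_k,a)^2\leq1/(ka)$. By \eqref{eq:rho} and Lemma~\ref{lem:morris}, $\E\rho(\hat b_k,b)^2\leq2/k\leq2/(ka)$. Since $\mu(x)=a/b$, the second part of \eqref{eq:rho} and Minkowski's inequality give
\[
\E\rho(\hat\mu_k(x),\mu(x))^2\leq\frac{(1+\sqrt2)^2}{ka}\leq\frac6{ka}.
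\]
By Jensen's inequality and Lemma~\ref{lem:identity},
\[
\E\rho(\hat\mu_k(X),\mu(X))^{3/2}\leq(6/k)^{3/4}\,\E\,a(X)^{-3/4}\leq4(12/k)^{3/4}.
\]
The first claim follows from $4^{2/3}\sqrt{12}<9$.

For the second, fix $x$ again. The binomial variable $H$ satisfies
\[
\E\frac1{H+1}=\frac{1-(1-a)^{k+1}}{(k+1)a},
\]
so $\E[1/\hat a_k]\leq\E[2k/(H+1)]\leq2/a$. As $\hat a_k$ and $\hat b_k$ are independent, $\E[1/\hat\mu_k(x)]\leq2b/a=2/\mu(x)$. Finally, $\E[1/\mu(X)]=|W|\leq n$.
\end{proof}

\subsection{Estimating a single probability}

For one element, the $\log n$ term can be replaced by a binary search. This subsection is not used in the rest of the paper. Note that the elements with $F(x)<c$ have total probability less than $c$.

\begin{theorem}\label{thm:single}
There is an algorithm that, given $x\in W$ and $\eps$, with probability at least $\frac23$ stops after $O(\log\log n+\eps^{-2}/F(x))$ conditional samples and returns a value in $(1\pm\eps)\mu(x)$.
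\end{theorem}

\begin{proof}
Write $a=a(x)$ and $b=b(x)$. In a {\em $p$-trial}, we form a set containing $x$ and every other element independently with probability $p$. We then sample from this set without replacement until $x$ appears. Let $U$ count the samples before $x$. Coupling with a race as above, $U$ is binomial with parameters $R(x)-1$ and $p$, given $R(x)$. With $\lambda=p(b-1)$, Lemma~\ref{lem:identity} gives $\E U=\lambda$ and $\E[U(U-1)]\leq2\lambda^2$. By the first and second moment inequalities,
\[
\frac\lambda{1+2\lambda}\leq\Pr[U>0]\leq\lambda.
\]

The event $U>0$ is decided by one sample, and its probability is non-decreasing in $p$. Apply Theorem~\ref{thm:search} to the coins given by this event for $p=2^{-\lceil\log(6n)\rceil},\ldots,\frac12,1$, followed by a coin that always shows heads. This takes $O(1+\log\log n)$ samples. Suppose that the search succeeds, and let $p$ correspond to the returned index. Then $\lambda<1$, and either $p=1$ or $2\lambda>\frac16$. In both cases $pb\geq\frac1{12}$.

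For this $p$, a trial takes at most $2$ samples in expectation. The variable $1+U/p$ has mean $b$, and variance at most $\mathrm{Var}\,R(x)+b/p\leq13b^2$. Let $\hat b$ be its average over $r=\lceil C\eps^{-2}\rceil$ trials. Next, play duels until $r$ of them are won. Their number $\tau$ has mean $r/a$ and variance at most $r/a^2$.

For a large enough constant $C$, Chebyshev's inequality shows that with probability at least $\frac9{10}$ both $\hat b$ and $\tau$ are within a factor of $1\pm\eps/10$ of their means. In that case $r/(\tau\hat b)\in(1\pm\eps)\mu(x)$, and we return this value. By Markov's inequality and $a\geq F(x)/2$, the trials and duels take $O(r/F(x))$ samples with probability at least $\frac9{10}$. The three failure probabilities sum to less than $\frac13$.
\end{proof}

\section{Testing any label-invariant property}\label{sec:upper}

\begin{theorem}\label{thm:test}
For $0<\delta\leq\frac13$, every label-invariant property of distributions over $[n]$ has an $\eps$-tester with error probability $\delta$ that takes $O(\eps^{-3}\log(1+\eps n)\log(\delta^{-1}))$ conditional samples.
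\end{theorem}

As in \cite{CFGM}, the tester is obtained from a learner.

\begin{theorem}\label{thm:learn}
For $0<\delta\leq\frac13$, there is an algorithm that takes $O(\eps^{-3}\log(1+\eps n)\log(\delta^{-1}))$ conditional samples in the worst case, and outputs a distribution $\nu$ such that $D(\mu,\nu)\leq\eps$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
We use Algorithm~\ref{alg:learn} below. Stop it, with an arbitrary output, if it is about to exceed six times the bound on its expected number of samples given by Lemma~\ref{lem:cost}. By Lemma~\ref{lem:error} and two applications of Markov's inequality, the result is correct with probability at least $\frac23$.

For general $\delta$, make $O(\log(\delta^{-1}))$ independent runs with accuracy $\eps/3$. Return an output that is within $D$-distance $2\eps/3$ of more than half of the outputs, if there is one. With probability at least $1-\delta$, more than half of the outputs are within $\eps/3$ of $\mu$. In that case such an output exists, and every such output is within $\eps$ of $\mu$.
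\end{proof}

For Theorem~\ref{thm:test}, learn $\nu$ with accuracy $\eps/3$ and accept exactly when $d(\nu,\PP)<\eps/2$. The triangle inequality also gives the following.

\begin{coro}
With $O(\eps^{-3}\log(1+\eps n)\log(\delta^{-1}))$ conditional samples and error probability $\delta$, one can estimate $d(\mu,\PP)$ within $\eps$ for all non-empty label-invariant properties $\PP$ simultaneously. The same bound holds for estimating $D(\mu,\mu')$ within $\eps$ for two unknown distributions.
\end{coro}

\subsection{The profile as an expectation}

For $w>0$ let $K_w$ be the uniform density on $(0,w)$, that is, $K_w(t)=1/w$ for $0<t<w$ and $K_w(t)=0$ otherwise. If $X$ is drawn from $\mu$, then
\begin{equation}\label{eq:kernel}
\E K_{\mu(X)}(t)=\sum_{x:\,\mu(x)>t}\mu(x)\cdot\frac1{\mu(x)}=N_\mu(t).
\end{equation}
We will estimate this expectation for $t<\eps$. Variances are measured in the Hilbert norm
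\[
\norm f_\omega^2=\int_0^\infty f(t)^2\omega(t)\,dt,\qquad\text{where}\quad\omega(t)=t+n^{-1/3}t^{2/3}.
\]
The second term of $\omega$ ensures that the range $t<1/n$ contributes only a constant to $\int dt/\omega(t)$. Indeed, $3\ln(1+(nt)^{1/3})$ is an antiderivative of $1/\omega(t)$. From now on put $\Lambda=\ln(1+\eps n)$. When $\eps n\geq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\int_0^\eps|f(t)|\,dt\leq\sqrt{3\ln(1+(\eps n)^{1/3})}\,\norm f_\omega\leq\sqrt{3\Lambda}\,\norm f_\omega.
\end{equation}

\begin{lemma}\label{lem:kernel}
For $0<u\leq v$ and $\rho=\rho(u,v)$,
\[
\norm{K_u-K_v}_1=2\rho,\qquad
\norm{K_u-K_v}_\omega^2\leq\rho\left(1+2(nu)^{-1/3}\right),\qquad
\norm{K_u}_\omega^2=\tfrac12+\tfrac35(nu)^{-1/3}.
\]
\end{lemma}

\begin{proof}
The difference $K_u-K_v$ equals $\rho/u$ on $(0,u)$ and $-1/v$ on $[u,v)$, and vanishes elsewhere. As $u/v=1-\rho$, this gives the first equality, and also
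\[
\int_0^\infty t(K_u-K_v)^2\,dt=\frac{\rho^2}2+\frac{1-(1-\rho)^2}2=\rho.
\]
The integral of $t^{2/3}(K_u-K_v)^2$ over $(0,u)$ is $\frac35\rho^2u^{-1/3}$. Over $[u,v)$ we have $t^{2/3}\leq u^{-1/3}t$, so there the integral is at most $\rho u^{-1/3}$. Together these prove the inequality. The last equality is a direct integration.
\end{proof}

\begin{lemma}\label{lem:onesample}
With $X$ as in Lemma~\ref{lem:est}, let $G=K_{\mu(X)}$ and $G_k=K_{\hat\mu_k(X)}$. Then
\[
\E\norm{G_k-G}_1\leq\frac{18}{\sqrt k},\qquad\E\norm{G_k-G}_\omega^2\leq\frac{36}{\sqrt k},\qquad\E\norm{G_k}_\omega^2\leq2.
\]
\end{lemma}

\begin{proof}
Put $\rho=\rho(\hat\mu_k(X),\mu(X))$ and $u=\min\{\hat\mu_k(X),\mu(X)\}$. Lemma~\ref{lem:est} gives $\E\rho\leq(\E\rho^{3/2})^{2/3}\leq9/\sqrt k$ and $\E[1/(nu)]\leq3$. By H\"older's inequality with exponents $\frac32$ and $3$,
\[
\E[\rho\cdot(nu)^{-1/3}]\leq9\cdot3^{1/3}/\sqrt k,
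\]
and by Jensen's inequality $\E(nu)^{-1/3}\leq3^{1/3}$. Now apply Lemma~\ref{lem:kernel}, noting that $9(1+2\cdot3^{1/3})<36$ and $\frac12+\frac35\cdot3^{1/3}<2$.
\end{proof}

\subsection{From estimates to learning}

\begin{algo}\label{alg:learn}(Profile Learner) The input is $n$ and $\eps$.
\begin{enumerate}\setcounter{enumi}{-1}
\item If $\eps n<1$, return the empirical distribution of $\lceil9n\eps^{-2}\rceil$ unconditioned samples.
\item Let $J$ be the least integer for which $\eta=4^{-J}$ is at most $\eps/800$. Set $M=\lceil\Lambda/\eta\rceil$. For $0\leq\ell\leq J$ set $k_\ell=16^\ell$ and $m_\ell=8^{J-\ell}M$, and take unconditioned samples $X_{\ell,1},\ldots,X_{\ell,m_\ell}$.
\item\label{st:race} For $j=1,\ldots,k_J$, run the Rank Counter independently on $S_j=\{X_{\ell,i}:k_\ell\geq j,\ i\leq m_\ell\}$, and call its output $Z_j$.
\item For every pair $(\ell,i)$, play $k_\ell$ fresh duels of $x=X_{\ell,i}$. For $k\leq k_\ell$, let $\hat\mu_k(x)$ be computed as in Definition~\ref{def:est} from the first $k$ of these duels and from $Z_1(x),\ldots,Z_k(x)$. Set
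\[
\Delta_{\ell,i}=\begin{cases}K_{\hat\mu_1(x)}&\text{if }\ell=0,\\ K_{\hat\mu_{k_\ell}(x)}-K_{\hat\mu_{k_{\ell-1}}(x)}&\text{if }\ell\geq1,\end{cases}
\qquad\text{and}\qquad f=\sum_{\ell=0}^J\frac1{m_\ell}\sum_{i=1}^{m_\ell}\Delta_{\ell,i}.
\]
\item Let $\tilde\mu$ be the empirical distribution of $m=\lceil2\eps^{-1}\eta^{-2}\rceil$ further unconditioned samples.
\item Let $g$ equal $f$ on $(0,\eps)$ and $N_{\tilde\mu}$ on $[\eps,\infty)$. Return the distribution $\nu$ obtained from $g$ by Lemma~\ref{lem:round}.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:cost}
The expected number of samples taken by Algorithm~\ref{alg:learn} is $O(\Lambda\eps^{-3})$.
\end{lemma}

\begin{proof}
If $\eps n<1$ then $\Lambda\geq\eps n\ln2$, and the claim is clear. Otherwise $\Lambda\geq\ln2$. We have $\sum_j|S_j|\leq\sum_\ell m_\ell k_\ell$, and a duel takes two samples. By Lemma~\ref{lem:simulate}, the expected total is at most
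\[
4\sum_{\ell=0}^Jm_\ell k_\ell+k_J\log(n+1)+m.
\]
Here $\sum_\ell m_\ell k_\ell=16^JM\sum_\ell2^{\ell-J}\leq2M\eta^{-2}=O(\Lambda\eps^{-3})$, and $m=O(\eps^{-3})$. For the middle term, $k_J=\eta^{-2}$ and $\ln(n+1)\leq\Lambda+\ln(1/\eps)=O(\Lambda/\eps)$.
\end{proof}

We bound the error separately on the two ranges of $t$, assuming $\eps n\geq1$.

\begin{lemma}\label{lem:light}
$\E\int_0^\eps|f-N_\mu|\,dt\leq65\eta$.
\end{lemma}

\begin{proof}
All the sets $S_j$ are fixed before Step~\ref{st:race}. By Lemma~\ref{lem:simulate}, we may therefore assume that $Z_1,\ldots,Z_{k_J}$ are independent copies of $Z$, defined on all of $W$ and drawn in advance, independently of the samples $X_{\ell,i}$ and the duels. Denote this collection of functions by $\ZZ$.

Conditioned on $\ZZ$, the functions $\Delta_{\ell,i}$ are independent, since each depends only on its own sample and its own duels. Let $\varphi_\ell=\E[G_{k_\ell}\mid\ZZ]$ and $\varphi_{-1}=0$. Then $\E[\Delta_{\ell,i}\mid\ZZ]=\varphi_\ell-\varphi_{\ell-1}$. The sum telescopes, so $\E[f\mid\ZZ]=\varphi_J$.

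For the bias, \eqref{eq:kernel} gives $N_\mu=\E[G\mid\ZZ]$. By Jensen's inequality and Lemma~\ref{lem:onesample},
\[
\E\norm{\varphi_J-N_\mu}_1\leq\E\norm{G_{k_J}-G}_1\leq18\eta.
\]
For the variance, Lemma~\ref{lem:onesample} shows that for $\ell\geq1$
\[
\E\norm{\Delta_{\ell,i}}_\omega^2\leq2\E\norm{G_{k_\ell}-G}_\omega^2+2\E\norm{G_{k_{\ell-1}}-G}_\omega^2\leq360\cdot4^{-\ell}.
\]
The same bound holds for $\ell=0$, by the last part of that lemma. Conditional independence now gives
\[
\E\norm{f-\varphi_J}_\omega^2\leq\sum_{\ell=0}^J\frac{360\cdot4^{-\ell}}{m_\ell}=\frac{360\eta}M\sum_{\ell=0}^J2^{\ell-J}\leq\frac{720\eta^2}\Lambda.
\]
By \eqref{eq:cs}, $\E\int_0^\eps|f-\varphi_J|\,dt\leq\sqrt{2160}\,\eta<47\eta$. Adding the bias completes the proof.
\end{proof}

\begin{lemma}\label{lem:heavy}
$\E\int_\eps^\infty|N_{\tilde\mu}-N_\mu|\,dt\leq\eta$.
\end{lemma}

\begin{proof}
The integral is at most $\sum_x|\max\{\tilde\mu(x),\eps\}-\max\{\mu(x),\eps\}|$. At most $2/\eps$ of these terms are non-zero, and each is at most $|\tilde\mu(x)-\mu(x)|$. The sum is thus at most $\sqrt{2/\eps}\,\norm{\tilde\mu-\mu}_2$. Since $\E\norm{\tilde\mu-\mu}_2^2\leq1/m$, its expectation is at most $\sqrt{2/(\eps m)}\leq\eta$.
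\end{proof}

\begin{lemma}\label{lem:error}
The output of Algorithm~\ref{alg:learn} satisfies $\E D(\mu,\nu)\leq\eps/6$.
\end{lemma}

\begin{proof}
In Step 0, $\E\,d(\mu,\nu)\leq\frac12\sqrt n\,(\E\norm{\nu-\mu}_2^2)^{1/2}\leq\eps/6$. Otherwise Lemmas~\ref{lem:light} and~\ref{lem:heavy} give $\E\norm{g-N_\mu}_1\leq66\eta$, and Lemma~\ref{lem:round} gives $\E D(\mu,\nu)\leq132\eta<\eps/6$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $n\geq2$ there is a label-invariant property $\PP_n$ of distributions over $[n]$ such that, for every $0<\eps\leq10^{-4}$, every $\eps$-tester for $\PP_n$ with error probability $\frac13$ takes $\Omega(\eps^{-3}\log(1+\eps n))$ conditional samples. The hidden constant is absolute.
\end{theorem}

\begin{proof}
The property is given in Definition~\ref{def:prop}. It involves a length $L=L(\gamma)$ for every power of two $\gamma\leq\frac14$. Choose $\gamma$ with $320\eps\leq\gamma<640\eps$. Lemmas~\ref{lem:long} and~\ref{lem:short} below show that $\Omega((L+1)\gamma^{-2})$ samples are needed, and by \eqref{eq:L},
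\[
L+1>\frac{\ln(1+3\gamma(n-1)/4)}{3\gamma}\geq\frac{\ln(1+\eps n)}{1920\eps}.\qedhere
\]
\end{proof}

A learner with accuracy $\eps/3$ yields an $\eps$-tester, so Theorem~\ref{thm:learn} is also optimal for constant $\delta$ and all sufficiently small $\eps$.

\subsection{The property}

We start with the standard Gilbert--Varshamov argument.

\begin{lemma}\label{lem:code}
For every $L\geq40$ there is a non-empty set $C_L\subseteq\{0,1\}^L$ with the following features.
\begin{enumerate}
\item Any set of at most $L/20$ coordinates of a uniformly random member of $C_L$ consists of independent uniform bits.
\item A uniformly random $z\in\{0,1\}^L$ differs from every member of $C_L$ in more than $L/20$ coordinates, with probability at least $0.99$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the entropy bound, a Hamming ball of radius $L/20$ has at most $2^{0.29L}$ points. A uniformly random $\lfloor L/2\rfloor\times L$ matrix over $\mathbb F_2$ annihilates a given non-zero vector with probability $2^{-\lfloor L/2\rfloor}<2^{-0.29L}$. Hence for some such matrix, every set of at most $L/20$ columns is linearly independent. Its row space $C_L$ satisfies Item 1. The balls of radius $L/20$ around $C_L$ cover at most a $2^{-0.21L}<0.01$ fraction of the cube, which gives Item 2.
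\end{proof}

For $\gamma\in\{\frac14,\frac18,\frac1{16},\ldots\}$ set
\begin{equation}\label{eq:L}
L=L(\gamma)=\left\lfloor\frac{\ln(1+3\gamma(n-1)/4)}{\ln(1+3\gamma)}\right\rfloor.
\end{equation}
Suppose that $L\geq40$. For $j\in[L]$ let $s_j=\lceil(1+3\gamma)^{j-1}\rceil$ and $v_j=v\cdot(1+3\gamma)^{-(j-1)}$, where $v$ is chosen so that $\sum_j2s_jv_j=\frac12-\gamma$. We have
\[
\sum_{j=1}^L2s_j\leq4\cdot\frac{(1+3\gamma)^L-1}{3\gamma}\leq n-1.
\]
Starting at the element $2$, we can therefore place consecutive intervals $I_1^+,I_1^-,\ldots,I_L^+,I_L^-$ in $[n]$, with $|I_j^+|=|I_j^-|=s_j$. For $z\in\{0,1\}^L$ define the distribution $\mu_z$ by
\[
\mu_z(1)=\tfrac12+\gamma,\qquad\mu_z(x)=(1\pm\gamma z_j)v_j\quad\text{for }x\in I_j^\pm,
\]
and $\mu_z(x)=0$ elsewhere.

\begin{obs}\label{obs:far}
If $z$ and $z'$ differ in $r$ coordinates, then $D(\mu_z,\mu_{z'})\geq\gamma r/(16L)$.
\end{obs}

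\begin{proof}
As $1+\gamma\leq(1-\gamma)(1+3\gamma)$, every $\mu_z$ is non-increasing. By Observation~\ref{obs:sort},
\[
D(\mu_z,\mu_{z'})=d(\mu_z,\mu_{z'})=\gamma\sum_{j:\,z_j\neq z'_j}s_jv_j.
\]
Now $v\leq s_jv_j\leq2v$ for every $j$. Thus $\frac14\leq\frac12-\gamma\leq4Lv$, and so $s_jv_j\geq1/(16L)$.
\end{proof}

\begin{defin}\label{def:prop}
If $L(\gamma)\geq40$, let $\PP^\gamma$ consist of all relabelings of the distributions $\mu_z$ with $z\in C_{L(\gamma)}$. Otherwise, let $\PP^\gamma$ consist of all distributions whose largest probability is $\frac12+\gamma$. The property $\PP_n$ is the union of $\PP^\gamma$ over $\gamma\in\{\frac14,\frac18,\frac1{16},\ldots\}$.
\end{defin}

Every member of $\PP^\gamma$ has largest probability $\frac12+\gamma$, and the largest probabilities of two distributions differ by at most their variation distance. This keeps the different parts of $\PP_n$ apart.

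\subsection{Reading a string through coins}

{\em Coin access} to $z\in\{0,1\}^L$ is the ability to toss $L$ coins, adaptively and with independent outcomes, where coin $j$ shows heads with probability $(1+\gamma z_j)/2$.

\begin{lemma}\label{lem:sampler}
A conditional sample from $\mu_z$ can be simulated exactly, using coin access to $z$, with at most $3$ tosses in expectation.
\end{lemma}

\begin{proof}
Let $Q$ be the conditioned set, and let $\mu_0$ correspond to the all-zero string. All the $\mu_z$ have the same support, so if $\mu_0(Q)=0$ then the answer does not depend on $z$. Otherwise, draw $x$ from the known distribution $\mu_0$ conditioned on $Q$. If $x=1$, keep it with probability $\frac12$. If $x\in I_j^+$, keep it if coin $j$ shows heads. If $x\in I_j^-$, keep it if coin $j$ shows tails. Repeat until an element is kept.

In all cases $x$ is kept with probability $\mu_z(x)/(2\mu_0(x))\geq\frac38$. The result is thus distributed as $\mu_z$ conditioned on $Q$, and the expected number of rounds is at most $\frac83$.
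\end{proof}

\begin{lemma}\label{lem:coins}
Let $\theta=10^{-3}$, and consider an algorithm with coin access that makes at most $\theta^2L/(40\gamma^2)$ tosses. Its acceptance probabilities for uniform $z\in C_L$ and for uniform $z\in\{0,1\}^L$ differ by at most $0.08$.
\end{lemma}

\begin{proof}
Set $m=\lfloor\theta^2/\gamma^2\rfloor$. For $\sigma\in\{0,1\}$, let $P_\sigma$ be the distribution of $m$ tosses of a coin whose bit is $\sigma$. The Kullback--Leibler divergence of a biased toss from a fair one is at most the $\chi^2$-divergence, which is $\gamma^2$. By Pinsker's inequality, $d(P_0,P_1)\leq\sqrt{m\gamma^2/2}\leq\theta$. Hence there are distributions $P,P'_0,P'_1$ such that
\[
P_\sigma=(1-\theta)P+\theta P'_\sigma\qquad\text{for }\sigma=0,1.
\]

We simulate the tosses by reading few bits of $z$. Mark every coin independently with probability $\theta$. For a marked coin $j$, read $z_j$ and draw its first $m$ outcomes from $P'_{z_j}$. For an unmarked coin, draw them from $P$ without reading anything. If a coin is tossed more than $m$ times, read its bit and use it for the later tosses. This simulation is exact for every $z$.

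Since $m+1>\theta^2/\gamma^2$, at most $L/40$ coins are tossed more than $m$ times. By Markov's inequality, more than $L/40$ coins are marked with probability at most $40\theta=0.04$. Modify the simulation so that it rejects instead of reading more than $L/20$ bits. For every $z$, this changes the acceptance probability by at most $0.04$. Once its internal randomness is fixed, the modified simulation is a decision tree of depth at most $L/20$. By Item 1 of Lemma~\ref{lem:code}, every leaf is reached with the same probability under the two distributions of $z$.
\end{proof}

\subsection{The two cases}

In both lemmas below, $\eps$ and $\gamma$ are as in the proof of Theorem~\ref{thm:lower}, and $q$ is the sample complexity of an $\eps$-tester for $\PP_n$ with error probability $\frac13$.

\begin{lemma}\label{lem:long}
If $L\geq40$ then $q=\Omega(L\gamma^{-2})$.
\end{lemma}

\begin{proof}
For $z\in C_L$, the tester accepts $\mu_z$ with probability at least $\frac23$. Now let $z$ be uniform in $\{0,1\}^L$. The distribution $\mu_z$ is always at distance at least $\gamma/2\geq\eps$ from every $\PP^{\gamma'}$ with $\gamma'\neq\gamma$, because of its largest probability. By Lemma~\ref{lem:code} and Observation~\ref{obs:far}, with probability at least $0.99$ it is also at distance at least $\gamma/320\geq\eps$ from $\PP^\gamma$. So in this case the tester accepts with probability at most $\frac13+0.01$.

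Simulate the tester using Lemma~\ref{lem:sampler}, and reject if more than $300q$ tosses are needed. By Markov's inequality, this changes each of the two acceptance probabilities by at most $0.01$. They still differ by more than $0.08$, so Lemma~\ref{lem:coins} gives $300q>\theta^2L/(40\gamma^2)$.
\end{proof}

\begin{lemma}\label{lem:short}
If $L<40$ then $q\geq1/(9\gamma^2)$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ be supported on $\{1,2\}$, with $\mu(1)=\frac12+\gamma$ and $\mu'(1)=\frac12+\frac32\gamma$. Then $\mu\in\PP_n$. Every power of two differs from $\frac32\gamma$ by at least $\gamma/2$, so $d(\mu',\PP_n)\geq\gamma/2\geq\eps$.

A conditional sample has the same distribution under $\mu$ and $\mu'$ unless the set contains both $1$ and $2$. If it does, the Kullback--Leibler divergence of the sample under $\mu'$ from the sample under $\mu$ is at most $(\gamma/2)^2/(\frac14-\gamma^2)\leq2\gamma^2$. By the chain rule and Pinsker's inequality, the two acceptance probabilities differ by at most $\sqrt{q\gamma^2}$. This difference must be at least $\frac13$.
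\end{proof}

\end{document}
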